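\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{What a Falling Detector Reads Outside a Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The embedding method assigns a local temperature to observers released from rest near a static black hole. We prove bounds on the temperature read in a short measurement by an actual detector, coupled to a scalar field in the four-dimensional Hartle-Hawking state and carried along an arbitrary timelike geodesic. Outside an AdS-Schwarzschild black hole with $r_H\geq 5\ell$, the excess temperature over empty AdS is strictly positive but at most $(2\pi\ell)^{-1}(5r_H/4r+25e^{-3r_H/4\ell})$, however high the Hawking temperature. This follows from a bound in terms of tidal curvature that does not require spherical symmetry. For a conformal field with Dirichlet conditions, the embedding formula is a strict upper bound everywhere outside these black holes, and on the horizon of every AdS-Schwarzschild black hole. It is exact for radial fall through Schwarzschild and Reissner-Nordstr\"om horizons.
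\end{abstract}

\section{Introduction}

A static black hole with metric
\begin{equation}
ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2
\label{metric}
\end{equation}
and horizon radius $r_H$ has Hawking temperature $T_H=\kappa/2\pi$, where $\kappa=f'(r_H)/2$ \cite{Hawking}. What a falling thermometer shows at finite $r$ is a separate question. Brynjolfsson and Thorlacius \cite{BT} proposed an answer for observers who are freely falling at rest (FFAR), that is, at the turning point of a radial geodesic. Building on \cite{DL}, they embedded the spacetime in a flat space and took the Unruh temperature of the image of the worldline. In these embeddings a static observer has acceleration $\kappa/\sqrt f$, with a component $f'/2\sqrt f$ tangent to the spacetime, and an FFAR observer keeps only the normal component. Their results can therefore be summarized as
\begin{equation}
T_{FFAR}^2=\frac{\kappa^2-f'^2/4}{4\pi^2 f},\qquad
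T_{FFAR}^2(r_H)=-\frac{f''(r_H)}{8\pi^2}.
\label{ffar}
\end{equation}
This is finite at the horizon. It also stays small outside a large black hole in AdS spacetime of radius $\ell$, although $T_H\approx 3r_H/4\pi\ell^2$ is unbounded.

Formula (\ref{ffar}) is a prescription, and its comparison with a detector coupled to a quantum field was left open in \cite{BT}. It has since been applied to other geometries, see for example \cite{HKP}, but the embedding method is known to fail for some embeddings \cite{Paston}. The most direct test is due to Shallue and Carroll \cite{SC}. They computed the response of a detector falling into a Schwarzschild black hole numerically and found an effective temperature close to (\ref{ffar}).

For large AdS black holes, the absence of high local temperatures is supported by a spherically reduced model \cite{HT}, by Page's approximation \cite{Page,GRZ}, and by the scaling symmetry of the planar limit \cite{HMR}. These arguments identify $1/\ell$ as the relevant scale, but they do not bound the effect in the four-dimensional theory at finite mass. The vacuum polarization has also been computed numerically for selected parameters \cite{FT,BreenT,MTW}.

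Our aim is to prove such bounds for all freely falling observers. We calibrate the detector against a heat bath in flat spacetime, as in \cite{SC}, and take the measurement to be short. This gives two quantities, defined in section~\ref{det}. The temperature $T$ measures the response to a conformal field relative to the Minkowski vacuum. It is the instantaneous temperature of Lynch and Afshordi \cite{LA}, a relative of the Wick square thermometer of \cite{BS}. The excess temperature $\Theta$ measures the response relative to empty AdS and is defined for any effective mass $\mu$ of the field. We work in the Hartle-Hawking state, with the standard (Dirichlet) condition at the AdS boundary.

The main result concerns AdS-Schwarzschild black holes with $r_H\geq5\ell$ and scalar fields with $\mu^2\geq-2/\ell^2$. On every timelike geodesic and at every $r\geq r_H$,
\begin{equation}
C_\mu\Big(\frac{r_H}{r}\Big)^3\;\leq\;2\pi\ell\,\Theta\;\leq\;\frac54\,\frac{r_H}{r}+25\,e^{-3r_H/4\ell},
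\label{main}
\end{equation}
where $C_\mu>0$ depends only on $\mu\ell$. Thus $\Theta<1/\pi\ell$ everywhere, and near the horizon the order $1/\ell$ is attained. For the conformal field it follows that
\begin{equation}
-\frac{1}{\pi^2\ell^2}<T^2<\min\big(0,\,T_{FFAR}^2(r)\big).
\label{mainT}
\end{equation}
At the horizon we prove $T^2<T_{FFAR}^2$ for AdS-Schwarzschild black holes of any size, and we determine $T^2$ to within six percent in the limit of large mass. The same calculation gives $T^2=T_{FFAR}^2$ for radial fall through Schwarzschild and Reissner-Nordstr\"om horizons. These two equalities can also be obtained by combining \cite{LA} with the horizon polarizations of Candelas \cite{Candelas} and Frolov \cite{Frolov}. The AdS bounds are, as far as we know, new.

The proofs use comparison geometry on the Euclidean section, starting from a theorem of Cheeger and Yau \cite{CY}. Two earlier works are close in method. Sanders \cite{Sanders} used the positive mass theorem to prove positivity of the Wick square in certain ultrastatic spacetimes. Gursky and Malchiodi \cite{GM} bounded the constant term of the conformal Green function on closed Einstein four-manifolds of positive curvature. Here the manifold is noncompact and $\mu^2$ may be negative. The new step is an upper bound on the constant term by an integral of the squared tidal field.

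\section{Detector response}\label{det}

Consider a field obeying $(\Box-\mu^2)\phi=0$. All our spacetimes have constant scalar curvature, and we include the curvature coupling in $\mu^2$. The conformal field has $\mu^2=-2/\ell^2$, with $\ell=\infty$ in the asymptotically flat case.

The Hartle-Hawking two-point function $W$ is the analytic continuation of the Green function $G$ of
\begin{equation}
L=-\Delta+\mu^2
\end{equation}
on the smooth Euclidean section $M$ \cite{HH}. In the asymptotically flat case $G$ is required to vanish at infinity. In the AdS case it is the kernel of the inverse of $L$ on $L^2(M)$, which for the conformal field means $G=O(r^{-2})$.

A detector \cite{Unruh} with energy gap $\omega$, switched on for a proper time of order $\lambda$ around the point $p$ at $\tau=0$, has the response
\begin{equation}
\mathcal F=\int d\tau\,d\tau'\,\chi(\tau/\lambda)\chi(\tau'/\lambda)\,e^{-i\omega(\tau-\tau')}\,W(\tau,\tau').
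\end{equation}
Here $\chi$ is real, smooth and compactly supported, with $\int\chi=1$. In flat spacetime a massless heat bath at temperature $T$ adds to $W$ a smooth function equal to $T^2/12$ at coincident points. It therefore adds $\lambda^2T^2/12+o(\lambda^2)$ to $\mathcal F$, at any velocity. Accordingly we define
\begin{equation}
T^2=\lim_{\lambda\to0}\frac{12(\mathcal F-\mathcal F_{Mink})}{\lambda^2},\qquad
\Theta^2=\lim_{\lambda\to0}\frac{12(\mathcal F-\mathcal F_{AdS})}{\lambda^2}.
\end{equation}
The subtracted terms are the responses of the same detector on a geodesic in the Minkowski and AdS vacua, and $T$ is used only for the conformal field. A negative $T^2$ means that the detector is excited less often than in the Minkowski vacuum. Neither definition asserts that the spectrum is Planckian.

At small geodesic distance $\rho$ the Green function has the Hadamard form \cite{Friedlander,DF}
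\begin{equation}
G=\frac{\mathcal U}{4\pi^2\rho^2}+\mathcal V\log\rho^2+w ,
\label{hadamard}
\end{equation}
with $\mathcal U,\mathcal V,w$ analytic and symmetric in the two points. For separation along a unit vector $n$ one has $\mathcal U=1+\frac1{12}R_{ab}n^an^b\rho^2+O(\rho^3)$. At coincident points $\mathcal V$ equals the constant $\mathcal V_0=(\mu^2-R/6)/16\pi^2$. Continuing to a timelike geodesic with velocity $u$ at $p$ gives
\begin{align}
W={}&-\frac1{4\pi^2(\tau-\tau'-i0)^2}+\mathcal V_0\log[-(\tau-\tau'-i0)^2]\nonumber\\
&-\frac{R_{ab}u^au^b}{48\pi^2}+w(p,p)+O(|\tau|+|\tau'|).
\label{wexp}
\end{align}
For the conformal field $\mathcal V_0=0$, and we recover the formula of \cite{LA},
\begin{equation}
T^2=12\,w(p,p)-\frac{R_{ab}u^au^b}{4\pi^2}.
\label{Tw}
\end{equation}

For the metrics (\ref{metric}), $w(p,p)$ depends only on $r$. This includes points of the future horizon, since time translations carry them arbitrarily close to the bifurcation sphere.

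If $R_{ab}=-3g_{ab}/\ell^2$, all the displayed terms in (\ref{wexp}) other than $w(p,p)$ are the same as in empty AdS. Writing $G_0(\rho)$ for the Green function of $L$ on hyperbolic space $H^4$, we obtain
\begin{equation}
\Theta^2=12\,h(p),\qquad h(q)=G(p,q)-G_0(\rho(p,q)).
\label{Thetah}
\end{equation}
All geodesic observers passing through $p$ thus find the same $\Theta$, whatever their energy and angular momentum.

For the conformal field $G_0$ equals
\begin{equation}
G_c=\frac1{4\pi^2\ell^2\sinh^2(\rho/\ell)},
\qquad\text{so that}\qquad
T^2=\Theta^2-\frac1{\pi^2\ell^2}.
\label{Gc}
\end{equation}
The embedding method gives $-1/4\pi^2\ell^2$ for empty AdS. The difference comes from the reflected term in the Dirichlet Green function.

\section{A bound from tidal curvature}\label{tidal}

In this section $\ell=1$ and $\mu^2\geq-2$. We let $M$ be any complete Riemannian four-manifold with $R_{ab}=-3g_{ab}$ on which
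\begin{equation}
\|\nabla\varphi\|^2\geq\tfrac94\|\varphi\|^2
\label{gap}
\end{equation}
for compactly supported $\varphi$, in the $L^2$ norm. No symmetry is assumed. By a theorem of Lee \cite{Lee}, (\ref{gap}) holds whenever $M$ is conformally compact and its boundary has nonnegative Yamabe invariant. We will check it directly in our application. It implies
\begin{equation}
\langle\varphi,L\varphi\rangle\geq\max\big(\tfrac14\|\varphi\|^2,\ \tfrac19\|\nabla\varphi\|^2\big).
\label{coercive}
\end{equation}

Let $\rho$ be the distance from $p$, and let $B$ be a ball about $p$ whose radius $\rho_0$ is less than the injectivity radius. Along a geodesic from $p$ with unit tangent $n$, the curvature operator $R(\cdot,n)n$ on the three transverse directions is $-1+\mathcal E$. The traceless matrix $\mathcal E$ is the tidal field, and we write $|\mathcal E|^2=\mathrm{tr}\,\mathcal E^2$. On the same directions put
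\begin{equation}
D=\nabla^2\rho-\coth\rho,\qquad \epsilon=-\mathrm{tr}\,D=3\coth\rho-\Delta\rho .
\end{equation}
Then $D=O(\rho)$, and the Riccati equation for $\nabla^2\rho$ and its trace give
\begin{equation}
D'+(\nabla^2\rho+\coth\rho)D=-\mathcal E,\qquad
\epsilon=\frac1{\sinh^2\rho}\int_0^\rho|D|^2\sinh^2\sigma\,d\sigma .
\label{riccati}
\end{equation}
The volume element is $j\sinh^3\rho\,d\rho\,d\Omega_3$, where $j=\exp(-\int_0^\rho\epsilon)$ is nonincreasing and at most $1$. Since $G_0$ is decreasing, inside $B$ we have
\begin{equation}
LG_0(\rho)=\delta_p-S,\qquad S=\epsilon\,|G_0'|\geq0 .
\end{equation}
The source $S$ is bounded, because $\epsilon=O(\rho^3)$.

\paragraph{Lower bound.}
By (\ref{coercive}) the maximum principle holds for $L$ on bounded domains. Exhausting $M$ by such domains shows that
\begin{equation}
v\geq0,\quad Lv\geq J\geq0\qquad\Longrightarrow\qquad v(p)\geq\int_M G(p,\cdot)\,J .
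\label{minimal}
\end{equation}
The Cheeger-Yau theorem \cite{CY} states that if $R_{ab}\geq-3g_{ab}$, the heat kernel of $M$ is at least that of $H^4$ at the same distance. Integrating against $e^{-\mu^2t}$ gives $G\geq G_0$, or $h\geq0$.

The inequality $\Delta\rho\leq3\coth\rho$ holds on all of $M$ in the sense of distributions. Hence $Lh\geq S1_B$, and (\ref{minimal}) yields
\begin{equation}
h(p)\geq\int_BG_0\,S .
\label{lower}
\end{equation}
By (\ref{riccati}), this is strictly positive unless $\mathcal E$ vanishes throughout $B$.

\paragraph{Upper bound.}
Now assume in addition that on $B$
\begin{equation}
\nabla^2\rho\geq\frac1{\sinh\rho}\ \text{ on transverse directions},\qquad |\mathcal E|\leq\mathcal E_0 .
\label{hyp}
\end{equation}
The heat kernel representation gives $G_0\leq G_c$. Gauss's law on a ball of $H^4$ reads $2\pi^2\sinh^3\rho\,|G_0'|=1-\mu^2\int G_0\leq1+2\int G_c$. Therefore
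\begin{equation}
G_0\leq G_c,\qquad |G_0'|\leq|G_c'|=2\coth\rho\;G_c .
\label{G0bounds}
\end{equation}

Introduce a cutoff $\zeta(\rho)$ that vanishes outside $B$, with $\zeta(0)=1$ and
\begin{equation}
\zeta'=-\frac{\sinh^3\rho}{Z\cosh^2\rho},\qquad
Z=\int_0^{\rho_0}\frac{\sinh^3\rho}{\cosh^2\rho}\,d\rho=\frac{(\cosh\rho_0-1)^2}{\cosh\rho_0}.
\end{equation}
Then $L(\zeta G_0)=\delta_p-J$, where
\begin{equation}
J=\zeta S+\zeta'G_0'+\nabla\cdot(G_0\nabla\zeta),
\end{equation}
so that $G=\zeta G_0+L^{-1}J$. Since $1-\zeta=O(\rho^4)$, we have
\[
h(p)=(L^{-1}J)(p)=\langle G,J\rangle=\langle\zeta G_0,J\rangle+\langle J,L^{-1}J\rangle .
\]
Integration by parts turns the first term into $\int\zeta^2G_0S-\int\zeta'^2G_0^2$, which is at most $\int_BG_cS$. For the second term we use (\ref{coercive}) and (\ref{G0bounds}):
\begin{align*}
\langle J,L^{-1}J\rangle^{1/2}=\sup_\varphi\frac{\langle J,\varphi\rangle}{\langle\varphi,L\varphi\rangle^{1/2}}
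&\leq2\|S1_B\|+2\|\zeta'G_0'\|+3\|\zeta'G_0\|\\
&\leq2\|S1_B\|+7\|\zeta'\coth\rho\;G_c\| .
\end{align*}
As $j\leq1$, the square of the last norm is at most $1/8\pi^2Z$. With $(2\pi\Theta)^2=48\pi^2h(p)$, the triangle inequality now gives
\begin{equation}
2\pi\Theta\leq\sqrt N+7\sqrt{6/Z},\qquad N=48\pi^2\int_B\big(G_cS+4S^2\big).
\label{split}
\end{equation}

It remains to estimate $N$. Let a bar denote the average over directions at $p$. By (\ref{G0bounds}),
\begin{equation}
N\leq12\int_0^{\rho_0}\Big(\overline{j\epsilon}\,\frac{\cosh\rho}{\sinh^2\rho}+8\,\overline{j\epsilon^2}\,\frac{\cosh^2\rho}{\sinh^3\rho}\Big)d\rho .
\label{N1}
\end{equation}
Contracting the first equation in (\ref{riccati}) with $D$ and using (\ref{hyp}), we find
\begin{equation}
\tfrac12(|D|^2)'+\Big(\coth\rho+\frac1{\sinh\rho}\Big)|D|^2\leq|\mathcal E||D| .
\label{energy}
\end{equation}
The bracket equals $\coth(\rho/2)\geq2/\rho$, so $|D|\leq\mathcal E_0\rho/3$. Using $\sinh\sigma/\sinh\rho\leq\sigma/\rho$ in (\ref{riccati}) then gives $\epsilon\leq\mathcal E_0^2\rho^3/45$. Moreover
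\[
\frac{\sinh^2\rho}{\cosh\rho}\geq\cosh\rho-1\geq\frac{\rho^2}2+\frac{\rho^4}{24}\geq\frac{\rho^3}{\sqrt{12}},
\qquad\text{so}\qquad
\epsilon\,\frac{\cosh\rho}{\sinh^2\rho}\leq\eta\equiv\frac{\sqrt{12}}{45}\,\mathcal E_0^2 .
\]
We use this to remove one factor of $\epsilon$ from the second term of (\ref{N1}). For the remaining factor we insert (\ref{riccati}), use $j(\rho)\leq j(\sigma)$ for $\sigma\leq\rho$, and integrate over $\rho$ first:
\begin{align}
N&\leq4\int_0^{\rho_0}\overline{j|D|^2}\;\frac{1+12\eta\sinh\sigma}{\sinh\sigma}\,d\sigma\nonumber\\
&\leq4\sqrt{1+144\eta^2}\int_0^{\rho_0}\overline{j|D|^2}\,\coth\sigma\,d\sigma .
\label{N2}
\end{align}
Next multiply (\ref{energy}) by $j$, and use $j'\leq0$ and $|\mathcal E||D|\leq|D|^2/\sinh\rho+\frac14|\mathcal E|^2\sinh\rho$. After integration,
\begin{equation}
\int_0^{\rho_0}\overline{j|D|^2}\,\coth\rho\,d\rho\leq\frac14\int_0^{\rho_0}\overline{j|\mathcal E|^2}\,\sinh\rho\,d\rho=\frac12\int_BG_c|\mathcal E|^2 .
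\label{hardy}
\end{equation}
Combining (\ref{split}), (\ref{N2}) and (\ref{hardy}), we arrive at
\begin{equation}
2\pi\Theta\leq\Big(2\sqrt{1+\tfrac{64}{75}\mathcal E_0^4}\;\int_BG_c\,|\mathcal E|^2\Big)^{1/2}+7\sqrt{6/Z}.
\label{tidalbound}
\end{equation}
This applies to any static vacuum AdS black hole whose Euclidean section satisfies (\ref{gap}) and (\ref{hyp}). The surface gravity does not appear. Up to a term that decays exponentially with $\rho_0$, the excess temperature is controlled by the nearby tidal field.

\section{Temperature at the horizon}\label{horizon}

For the conformal field more can be said at the horizon. Take
\begin{equation}
f=1-\frac{2m}r+\frac{e^2}{r^2}+\frac{r^2}{\ell^2}
\end{equation}
with $\kappa>0$, and place $p$ at the pole $\vartheta=0$ of the bifurcation sphere. Then $G(p,\cdot)$ is independent of Euclidean time. Dividing the Euclidean metric by $r^2$ gives the product $ds^2+A^2d\psi^2+d\Omega^2$, where $\psi$ has period $2\pi$ and
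\begin{equation}
s=\int_{r_H}^r\frac{dr}{r\sqrt f},\qquad A=\frac{\sqrt f}{\kappa r}.
\end{equation}
We denote the value of $s$ at $r=\infty$ by $s_\infty$.

By conformal covariance, $r_Hr\,G$ is the Green function of
\[
-A^{-1}\partial_sA\,\partial_s-\Delta_{S^2}+\tfrac13(1-A_{ss}/A).
\]
Conjugation by $\sqrt A$ brings this operator to the form $-\partial_s^2-\Delta_{S^2}+\frac13-Y$, with
\begin{equation}
Y=\frac{A_s^2}{4A^2}-\frac{A_{ss}}{6A}=\frac1{4s^2}+O(s^2).
\end{equation}
We compare it with $H^2\times S^2$, where $A=\sinh s$. The conformal Laplacian there is the ordinary one, $-\Delta_0$. The corresponding function $Y_0$ and the Green function $\Gamma_0$ are
\begin{equation}
Y_0=\frac1{12}+\frac1{4\sinh^2s},\qquad \Gamma_0=\frac1{8\pi^2(\cosh s-\cos\vartheta)} .
\end{equation}
It follows that, on the region $s<s_\infty$ of $H^2\times S^2$,
\begin{equation}
G=\frac1{r_Hr}\sqrt{\frac{\sinh s}A}\;\Gamma,\qquad(-\Delta_0+Y_0-Y)\,\Gamma=\delta_p .
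\label{Gamma}
\end{equation}
Since $Y_0-Y=O(s^2)$, the difference $\Gamma-\Gamma_0$ is continuous at $p$.

Now approach $p$ radially, and put $k=-f''(r_H)/2$. In terms of the proper distance $\rho$,
\begin{gather*}
r=r_H+\frac{\kappa\rho^2}2+\dots,\qquad
\sqrt f=\kappa\rho\Big(1-\frac{k\rho^2}6+\dots\Big),\\
s=\frac\rho{r_H}\Big(1-\frac{\kappa\rho^2}{6r_H}+\dots\Big).
\end{gather*}
On substitution into (\ref{Gamma}) the terms containing $\kappa$ cancel, leaving
\[
G=\frac1{4\pi^2\rho^2}+\frac k{48\pi^2}+\frac{(\Gamma-\Gamma_0)(p)}{r_H^2}+o(1).
\]
The Ricci tensor is proportional to the metric in the $t$-$r$ plane. By (\ref{hadamard}) and (\ref{Tw}), the constant term above is therefore $T^2/12$ for every radial observer. Comparison with (\ref{ffar}) gives the exact relation
\begin{equation}
T^2(r_H)=T_{FFAR}^2(r_H)+\frac{12}{r_H^2}\,(\Gamma-\Gamma_0)(p).
\label{exact}
\end{equation}

To control the last term we need the sign of $Y_0-Y$. Put $z=1/r$ and $F=z^2f=\ell^{-2}+z^2-2mz^3+e^2z^4$. Then $z_s=-\sqrt F$ and $Y=F_z^2/16F-F_{zz}/12$. The classical identity between the covariants of a quartic, which can be checked by substituting these expressions, becomes
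\begin{equation}
\begin{gathered}
\tfrac14Y_s^2=\Pi(Y)+\frac1{\ell^2}\Big[\frac{m^2}4-e^2\Big(Y+\frac16\Big)\Big],\\
\Pi(Y)=4\Big(Y-\frac1{12}\Big)^2\Big(Y+\frac16\Big).
\end{gathered}
\label{syzygy}
\end{equation}
The function $Y_0$ is the unique solution of $\frac14Y_s^2=\Pi(Y)$ that tends to $+\infty$ as $s\to0$.

\section{Schwarzschild black holes}\label{schw}

When $\ell=\infty$, equation (\ref{syzygy}) gives $Y=Y_0$, and $s_\infty=\infty$. Inserting $\Gamma=\Gamma_0$ in (\ref{Gamma}) produces a fundamental solution that decays like $1/r$, so it is the required Green function. For $e=0$ the Ricci tensor vanishes, and every geodesic observer crossing the horizon finds
\begin{equation}
T(r_H)=T_{FFAR}(r_H)=2T_H .
\end{equation}
This agrees with the value $\langle\phi^2\rangle=1/192\pi^2m^2$ of \cite{Candelas}. The factor of two was regarded as only qualitative in \cite{BT}, because a falling observer has little time left. It is nevertheless exact as a statement about excitation probabilities in an ensemble of detectors.

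Outside the horizon (\ref{Tw}) reads $T^2=12\langle\phi^2\rangle$, while
\begin{equation}
\frac{T_{FFAR}^2}{12}=\frac{T_H^2}{12}\,\frac{1-(2m/r)^4}{1-2m/r}
\end{equation}
is precisely the approximation of Whiting and Page to $\langle\phi^2\rangle$ \cite{Page,CH}. Candelas and Howard \cite{CH} found numerically that its error is small. This accounts for the agreement seen in \cite{SC}, to the extent that the measurements there are short. We have no analytic bound on this error, since (\ref{gap}) has no counterpart in asymptotically flat space.

\section{AdS-Schwarzschild black holes}

Now let $e=0$ and, unless it is displayed, $\ell=1$. We write
\begin{equation}
x=\frac{r_H}r,\qquad c=\frac1{r_H},\qquad\Psi=\frac{2m}{r^3}=(1+c^2)x^3 .
\end{equation}
The Euclidean section is a warped product of a two-dimensional cigar with $S^2$. Its curvature operator is diagonal, with eigenvalue $\Psi-1$ on the cigar plane and on the sphere plane, and $-\Psi/2-1$ on the mixed planes. All sectional curvatures are therefore at most $c^2$.

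If a geodesic makes an angle $\alpha$ with the cigar, $\mathcal E$ has the eigenvalues
\begin{equation}
\tfrac12\Psi(3\cos^2\alpha-1),\qquad\tfrac12\Psi(3\sin^2\alpha-1),\qquad-\tfrac12\Psi .
\label{eigen}
\end{equation}
Hence $|\mathcal E|^2\leq\frac32\Psi^2$, and we may take $\mathcal E_0^2=\frac32(1+c^2)^2$.

\paragraph{The hypotheses.}
For (\ref{gap}) we use the argument of McKean \cite{McKean}. The unit vector field $X=\sqrt f\,\partial_r$ has
\[
\nabla\cdot X=\frac{1+3r^2+3f}{2r\sqrt f}\geq3 .
\]
Thus $3\|\varphi\|^2\leq-2\int\varphi\,X\cdot\nabla\varphi\leq2\|\varphi\|\|\nabla\varphi\|$. The horizon has codimension two in $M$ and contributes no boundary term. This proves (\ref{gap}), and by (\ref{lower}) also $\Theta>0$, for every $r_H$.

Suppose now that $r_H\geq5$. By Klingenberg's lemma \cite{Petersen}, the injectivity radius at $p$ is at least the smaller of $\pi/c$ and half the length of the shortest geodesic loop at $p$. A loop with angular momentum winds around a great circle of $S^2$ and has length at least $2\pi r_H$.

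A loop without angular momentum would lie in the cigar and contain a simple loop with at most one corner. By the Gauss-Bonnet theorem this would enclose total curvature at least $\pi$. But the curvature $-f''/2$ of the cigar is positive only for $r<r_1=(2m)^{1/3}$, and its integral over that region is
\[
\frac\pi\kappa\big(f'(r_H)-f'(r_1)\big)=2\pi-\frac{3\pi r_1}\kappa<\pi ,
\]
because $\kappa=\frac12(3r_H+1/r_H)<3r_1$. There are thus no such loops, and the injectivity radius is at least $\pi r_H$.

Choose $\rho_0=3r_H/2$. The Hessian comparison theorem \cite{Petersen} gives $\nabla^2\rho\geq c\cot c\rho$ on $B$. For $0\leq y\leq3/2$ we have $\tan y\leq y+4y^3$, since $(\tan y-y)/y^3$ increases and $\tan\frac32<15$. As $c\leq1/5$,
\[
c^{-1}\tan c\rho\leq\rho+\tfrac4{25}\rho^3\leq\sinh\rho ,
\]
and (\ref{hyp}) holds.

\paragraph{The exterior.}
The integral in (\ref{tidalbound}) can be bounded without solving for the geodesics. The positive function $v=r^{-2}-\frac13r^{-4}$ satisfies
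\begin{equation}
(-\Delta-2)v=\frac{4\Psi}{r^2}\Big(1-\frac4{3r^2}\Big)+\frac4{r^6}\geq\frac{4(1-4c^2/3)}{(1+c^2)\,r_H^2}\,\Psi^2 .
\end{equation}
Apply (\ref{minimal}) to the conformal field, whose Green function is at least $G_c$. This gives
\begin{equation}
\int_BG_c\Psi^2\leq\frac{1+c^2}{4(1-4c^2/3)}\,x^2\leq0.275\,x^2 ,
\end{equation}
with $x$ evaluated at $p$.

We have $\mathcal E_0^2\leq1.6224$, so $(1+\frac{64}{75}\mathcal E_0^4)^{1/2}<1.81$. The bracket in (\ref{tidalbound}) is then less than $2\times1.81\times\frac32\times0.275\,x^2<(\frac54x)^2$. Also $\rho_0\geq7.5$ implies $Z>0.49\,e^{\rho_0}$, and so $7\sqrt{6/Z}<25e^{-\rho_0/2}$. This proves the upper bound in (\ref{main}).

For the lower bound we restrict (\ref{lower}) to $\rho\leq1$. There $|\nabla\log r|=\sqrt f/r\leq2$, so $r$ and $\Psi$ stay within fixed factors of their values at $p$. Since $r\sin\alpha$ is conserved, a fixed positive fraction of the geodesics from $p$ keep $\sin^2\alpha\leq1/6$.

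Each geodesic lies in a totally geodesic equatorial hypersurface. The unit normal to it is parallel and is the second eigenvector in (\ref{eigen}). It is therefore an eigenvector of $D$, and on the geodesics just selected its eigenvalue $d$ obeys
\[
d'+(2\coth\rho+d)\,d=\tfrac12\Psi(1-3\sin^2\alpha)\geq\tfrac14\Psi .
\]
Since $2\coth\rho+d\leq2/\rho+2$, we get $d\geq C_1\Psi(p)\rho$, and then $\epsilon\geq C_2\Psi(p)^2\rho^3$ from (\ref{riccati}). Here $C_1$ and $C_2$ are positive numerical constants. The bound $\epsilon\leq\mathcal E_0^2\rho^3/45$ keeps $j$ above $1/2$. Thus $h(p)$ is at least $\Psi(p)^2\geq x^6$ times a positive constant depending only on $\mu$, which completes the proof of (\ref{main}).

To compare with the embedding formula, note that $\kappa^2-f'^2/4=\int_{r_H}^r(\Psi-1)f'\,dr$, where $f'>0$ and $\Psi$ is decreasing. Together with (\ref{main}) and (\ref{Gc}) this gives
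\begin{equation}
4\pi^2T_{FFAR}^2\geq x^3-1,\qquad4\pi^2T^2\leq\big(\tfrac54x+0.59\big)^2-4 .
\end{equation}
The last expression is below $-1$ for $x\leq0.9$. For $0.9\leq x\leq1$ it is below $-0.6$, whereas $x^3-1>-0.3$. This proves (\ref{mainT}).

In \cite{BT} the embedding temperature was found to be real in a thin layer at the horizon, and it was argued that the layer is too thin to hold thermal radiation. We see that even inside the layer the detector is excited less often than in the Minkowski vacuum. It is, however, always excited more often than in empty AdS.

\paragraph{The horizon.}
Here $r_H$ is arbitrary. Equation (\ref{syzygy}) reads $\frac14Y_s^2=\Pi(Y)+m^2/4$, so $Y$ has no critical point with $Y\geq-1/6$. It runs from $+\infty$ at $s=0$ to $-1/6$ at $s=s_\infty$, which is now finite. The set where $Y>1/12$ is therefore an initial interval on which $Y$ decreases, and there
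\[
\int_{Y_0}^\infty\frac{dy}{2\sqrt{\Pi(y)}}=s=\int_Y^\infty\frac{dy}{2\sqrt{\Pi(y)+m^2/4}}<\int_Y^\infty\frac{dy}{2\sqrt{\Pi(y)}} .
\]
Hence $Y<Y_0$ on this interval. Elsewhere $Y\leq1/12<Y_0$, so the potential in (\ref{Gamma}) is positive throughout.

The function $\Gamma$ is positive and vanishes at $s_\infty$. By the maximum principle it lies strictly below the Dirichlet Green function of $-\Delta_0$ on $s<s_\infty$, and the difference is positive at $p$ as well. Using Heine's expansion of $\Gamma_0$ in Legendre functions, that Green function is
\[
\Gamma_0-\frac1{8\pi^2}\sum_{l=0}^\infty(2l+1)\frac{Q_l(\cosh s_\infty)}{P_l(\cosh s_\infty)}P_l(\cosh s)P_l(\cos\vartheta).
\]
From (\ref{exact}) we conclude that every geodesic observer crossing the horizon finds
\begin{equation}
T^2(r_H)<\frac1{4\pi^2r_H^2}\Big[1-6\sum_{l=0}^\infty(2l+1)\frac{Q_l(\cosh s_\infty)}{P_l(\cosh s_\infty)}\Big].
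\label{horbound}
\end{equation}
The prefactor is $T_{FFAR}^2(r_H)$, and every term of the sum is positive. For a small black hole $s_\infty\to\infty$, and the right-hand side approaches the exact Schwarzschild value.

For a large black hole $s_\infty/c\to s_*$, where
\[
s_*=\int_0^1\frac{dx}{\sqrt{1-x^3}}=\frac{\sqrt\pi\,\Gamma(1/3)}{3\,\Gamma(5/6)}<1.4022 .
\]
At fixed $y=(l+\frac12)s_\infty$ the Legendre functions tend to the Bessel functions $I_0(y)$ and $K_0(y)$. By Fatou's lemma, the lower limit of $s_\infty^2$ times the sum in (\ref{horbound}) is at least
\[
2\int_0^\infty\frac{K_0}{I_0}\,y\,dy=\int_0^\infty\frac{y\,dy}{I_0^2}
\geq\frac{\big(\int_0^\infty e^{-y^2/3}y\,dy\big)^2}{\int_0^\infty e^{-2y^2/3}I_0^2\,y\,dy}
=\frac{3e^{-3/4}}{I_0(3/4)}>1.236 .
\]
We have used in turn the Wronskian of $I_0$ and $K_0$, the Cauchy-Schwarz inequality, and Weber's second exponential integral \cite{Watson}. Since $6\times1.236/s_*^2>3.77$, for all sufficiently large $r_H/\ell$ we have
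\begin{equation}
-4<4\pi^2\ell^2\,T^2(r_H)<-3.77,\qquad\Theta(r_H)<\frac1{4\pi\ell}.
\end{equation}
The two ends of this narrow window come from independent arguments, which provides a check on both.

\paragraph{Finite duration.}
One might worry that the limit $\lambda\to0$ is reached only when $\lambda\ll1/T_H$. We show that this is not so for FFAR observers, whose worldlines are $\exp_p(i\tau n)$ with $n$ a real unit vector tangent to $M$. Again let $r_H\geq5$.

If $r(p)\leq2r_H$, put $y=r/r_H$. The Euclidean metric becomes
\[
\frac{4\hat f\,d\psi^2}{(3+c^2)^2}+\frac{dy^2}{\hat f}+y^2d\Omega_c^2,\qquad
\hat f=y^2+c^2-\frac{1+c^2}y ,
\]
where $d\Omega_c^2$ has curvature $c^2$. In local Cartesian coordinates this is analytic jointly in position and in $c^2\in[0,1/25]$. If $r(p)\geq2r_H$, we rescale $r$, the time and the angles by $r(p)$ instead. The metric function is then $y^2+r(p)^{-2}-\Psi(p)/y$, which has bounded parameters and stays away from zero near $y=1$. Balls of a fixed small radius about $p$ thus belong to a compact family of analytic metrics.

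The Hadamard series therefore converges in a fixed complex neighbourhood of $(p,p)$, with uniform bounds on $\mathcal U$ and $\mathcal V$ \cite{Friedlander}. Let $H$ be the first two terms of (\ref{hadamard}), cut off smoothly at a fixed small distance. Then $L(G-H)$ is uniformly bounded and supported in a ball of fixed size, so (\ref{coercive}) bounds $w$ locally in $L^2$, uniformly.

Near $(p,p)$, the function $w(q,q')$ solves an equation with the elliptic operator $L_q+L_{q'}$ and a uniformly analytic source. The interior analytic estimates for elliptic equations \cite{MN} then bound $w$ in a fixed complex neighbourhood too.

The remainder in (\ref{wexp}) is therefore uniform in $r_H$ and $p$. With $\hat\chi$ the Fourier transform of $\chi$, we obtain
\begin{equation}
\Big|\mathcal F-\mathcal F_{AdS}-\frac{\lambda^2\Theta^2}{12}\,|\hat\chi(\omega\lambda)|^2\Big|\leq C\,\frac{\lambda^3}{\ell^3}
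\qquad\text{for }\lambda\leq\lambda_0\ell\text{ and all }\omega ,
\end{equation}
where $C$ and $\lambda_0$ depend only on $\mu\ell$ and $\chi$. The estimate covers measurements that last arbitrarily many thermal times $1/T_H$.

\section{Reissner-Nordstr\"om black holes}

Finally take $\ell=\infty$ and $0<|e|<m$, with horizons at $r_\pm$ and $b=r_-/r_+$. The charge enters (\ref{syzygy}) only in combination with $1/\ell^2$. The argument of section~\ref{schw} thus applies unchanged and gives $\Gamma=\Gamma_0$. By (\ref{exact}), the embedding formula is exact for every radial observer crossing the outer horizon.

Other geodesics are covered by (\ref{Tw}). An observer with angular momentum $\mathcal L$ per unit mass has $R_{ab}u^au^b=(e^2/r^4)(1+2\mathcal L^2/r^2)$, and so
\begin{equation}
T^2(r_+)=\frac1{4\pi^2r_+^2}\Big[1-2b\Big(1+\frac{\mathcal L^2}{r_+^2}\Big)\Big].
\end{equation}
The corresponding polarization is $w(p,p)=(1-b)/48\pi^2r_+^2$, in agreement with \cite{Frolov}, and it is positive for all $b<1$. The change of sign at $b=1/2$ found in \cite{BT} therefore comes from the Ricci term in (\ref{Tw}), and it has a direct meaning. When $b>1/2$, a detector switched on briefly while falling radially through the horizon is excited less often than it would be in the Minkowski vacuum.

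\end{document}
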